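\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}

\title{On the localization of the Weyl symbol of a positive operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a Nazarov-type uncertainty inequality for mixed states: the Wigner distribution of a density operator of any rank has $L^1$ mass at least $e^{-C|\Omega|}$ outside every set $\Omega$ of finite measure. In the phase plane the exponent has optimal order. We also characterize, in every dimension, the convex sets whose indicator function has a positive Weyl quantization, thereby proving a conjecture of Lerner.
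\end{abstract}
\maketitle

\section{Statement and proof of the results}
Our normalizations are those of \cite{G}. The Fourier transform is $\hat f(\omega)=\int f(t)e^{-2\pi i\omega\cdot t}\dd t$, and the cross-Wigner distribution of $f,g\in L^2(\R^d)$ is
\[
 W(f,g)(z)=\int_{\R^d}f(x+t/2)\overline{g(x-t/2)}e^{-2\pi i\omega\cdot t}\dd t,
 \qquad z=(x,\omega)\in\R^{2d},
\]
with $W(f)=W(f,f)$. The Weyl operator with symbol $a\in\Sc'(\R^{2d})$ is defined by
\[
 \langle\Op(a)f,g\rangle=a\bigl(W(f,g)\bigr),\qquad f,g\in\Sc(\R^d),
\]
and we write $\Op(a)\ge0$ if $\langle\Op(a)f,f\rangle\ge0$ for all $f\in\Sc(\R^d)$. A density operator $\rho=\sum_jp_j\langle\,\cdot\,,\psi_j\rangle\psi_j$, where $p_j\ge0$, $\sum_jp_j=1$ and $\|\psi_j\|_2=1$, has Weyl symbol $W(\rho)=\sum_jp_jW(\psi_j)$, which is bounded in modulus by $2^d$. The Lebesgue measure of a set $E$ is denoted by $|E|$.

Janssen~\cite{Jan}, Jaming~\cite{Jam1} and Wilczok~\cite{Wi} showed that $W(f)$, for $f\ne0$, cannot vanish outside a set of finite measure, as had been conjectured in \cite{FS}. Quantitative results of this kind, for the ambiguity function and the short-time Fourier transform, appear in \cite{D,FG}. The qualitative statement was extended to operators of finite rank by Vemuri~\cite{V}, while de Gosson and Luef~\cite{dGL} ruled out compact support for general density operators.

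These results leave open the problem of bounding
\[
 \int_{\R^{2d}\setminus\Omega}|W(\rho)(z)|\dd z
\]
from below in terms of $|\Omega|$ alone, as Nazarov~\cite{N} did for the tails of a function and of its Fourier transform. One cannot simply add up estimates for pure states, since the tails of the functions $W(\psi_j)$ may cancel. In fact, every real function in $C_c^\infty(\R^{2d})$ is the symbol of a self-adjoint trace class operator, so a bound that is uniform in the rank has to use positivity. Our first result is such a bound.

\begin{theorem}\label{thm:one}
There is a constant $C>0$, depending only on $d$, such that for every density operator $\rho$ in $L^2(\R^d)$ and every measurable set $\Omega\subset\R^{2d}$ of finite measure,
\[
 \int_{\R^{2d}\setminus\Omega}|W(\rho)(z)|\dd z\ge e^{-C|\Omega|}.
\]
\end{theorem}

\begin{proof}
Call $\varepsilon$ the left-hand side. We may assume $\varepsilon<\infty$, so that $W(\rho)\in L^1(\R^{2d})$. We shall apply Nazarov's inequality on each slice of $\Omega$ with $x$ fixed, and then iterate over the level sets of the position density. (Arguing slice by slice is a familiar device for uncertainty principles; see \cite{M} for finite groups.) Three ingredients are needed.

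\begin{itemize}
\item[(a)] By the theorem of Nazarov~\cite{N} for $d=1$ and of Jaming~\cite{Jam2} for $d\ge2$, there is $A=A(d)\ge1$ such that, for all sets $S,\Sigma\subset\R^d$ of finite measure and all $g\in L^2(\R^d)$,
\[
 \|g\|_2^2\le Ae^{A|S||\Sigma|}\Bigl(\int_{S^c}|g|^2+\int_{\Sigma^c}|\hat g|^2\Bigr).
\]
We use the following $L^1$ consequence: if $k,\hat k\in L^1(\R^d)$, then
\begin{equation}\label{eq:L1}
 \|\hat k\|_1\le e^{2A|S||\Sigma|}\,\delta,\qquad\text{where}\quad
 \delta=|\Sigma|\int_{S^c}|k|+\int_{\Sigma^c}|\hat k|.
\end{equation}
To see this, note that $k\in L^1\cap L^\infty$. Let $g=\mathbf 1_Sk$ and let $Q$ be the Fourier multiplier with symbol $\mathbf 1_\Sigma$. From $k-Qg=Q(k-g)+(k-Qk)$ we get $\|k-Qg\|_\infty\le\delta$, and therefore
\[
 \int_{\Sigma^c}|\hat g|^2=\langle g-Qg,g\rangle=\langle k-Qg,g\rangle\le\delta\|g\|_1 .
\]
Put $y=A|S||\Sigma|$. Then $\|g\|_1^2\le|S|\,\|g\|_2^2\le A|S|e^{y}\delta\|g\|_1$, so that $|\Sigma|\,\|g\|_1\le ye^y\delta$. Since $|\hat k|\le\|k\|_1$ on $\Sigma$, we conclude that
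\[
 \|\hat k\|_1\le|\Sigma|\,\|g\|_1+\delta\le(1+ye^y)\delta\le e^{2y}\delta .
\]

\item[(b)] Set
\[
 k_x(t)=\sum_jp_j\psi_j(x+t/2)\overline{\psi_j(x-t/2)},\qquad
 n(x)=\sum_jp_j|\psi_j(x)|^2 .
\]
Then $\int n=1$ and, for every $x$, we have $k_x\in L^1(\R^d)$ and $\widehat{k_x}=W(\rho)(x,\cdot)$. Because the $p_j$ are nonnegative, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 |k_x(t)|^2\le n(x+t/2)\,n(x-t/2).
\end{equation}
Moreover, $n(x)=\int W(\rho)(x,\omega)\dd\omega$ for almost every $x$. This follows by letting $s\to0^+$ in
\[
 \int_{\R^d} W(\rho)(x,\omega)e^{-\pi s^2|\omega|^2}\dd\omega=\int_{\R^d} k_x(t)\,s^{-d}e^{-\pi|t|^2/s^2}\dd t,
\]
since $W(\rho)\in L^1(\R^{2d})$ and $t\mapsto k_{(\cdot)}(t)$ is a bounded continuous map into $L^1(\R^d)$.

\item[(c)] There are nested sets $E_j\subset E_{j+1}\subset\R^d$, $j\in\Z$, such that $|E_j|=2^j$ and $n(x)\ge n(x')$ whenever $x\in E_j$ and $x'\notin E_j$. It suffices to take sets of the form $\{n>\lambda\}\cup\{n=\lambda,\ |x|<R\}$, with suitable $\lambda\ge0$ and $R\in[0,\infty]$. As $n$ is integrable, the tails
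\[
 u_j=\int_{E_j^c}n(x)\dd x
\]
tend to $1$ as $j\to-\infty$ and to $0$ as $j\to+\infty$.
\end{itemize}

Now let $\Omega_x=\{\omega:(x,\omega)\in\Omega\}$ and
\[
 w(x)=|\Omega_x|,\qquad r(x)=\int_{\Omega_x^c}|W(\rho)(x,\omega)|\dd\omega,
\]
so that $\int w=|\Omega|$ and $\int r=\varepsilon$. Given $x\in\R^d$ and $j\in\Z$, let $S$ be the set of those $t$ for which at least one of the points $x\pm t/2$ lies in $E_{j+1}$. Then $|S|\le2^{d+1}|E_{j+1}|$. By \eqref{eq:CS} and the Cauchy--Schwarz inequality, $\int_{S^c}|k_x|\le2^du_{j+1}$. Applying \eqref{eq:L1} to $k_x$ with $\Sigma=\Omega_x$, and using the marginal identity in (b), we obtain
\begin{equation}\label{eq:slice}
 n(x)\le\exp\bigl(2^{d+3}A\,2^jw(x)\bigr)\bigl(2^dw(x)\,u_{j+1}+r(x)\bigr)
 \qquad\text{for a.e. }x .
\end{equation}

Consider the disjoint sets $D_j=E_j\setminus E_{j-1}$, of measure $2^{j-1}$, and put $\alpha_j=\int_{D_j}w$ and $\beta_j=\int_{D_j}r$. Clearly $\sum_j\alpha_j\le|\Omega|$ and $\sum_j\beta_j\le\varepsilon$. By Chebyshev's inequality, the two bounds
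\[
 2^jw(x)\le6\alpha_j,\qquad 2^jr(x)\le6\beta_j
\]
hold simultaneously on at least one third of $D_j$. Choose a point $x\in D_j$ where they hold together with \eqref{eq:slice}. By (c) we have $n\le n(x)$ on $D_{j+1}$. Hence, with $B=48\cdot2^dA$,
\[
 u_j-u_{j+1}=\int_{D_{j+1}}n\le2^jn(x)\le e^{B\alpha_j}\bigl(B\alpha_j\,u_{j+1}+6\beta_j\bigr).
\]
Using $1+ye^y\le e^{2y}$ once more, we arrive at
\[
 u_j\le e^{2B\alpha_j}(u_{j+1}+6\beta_j),\qquad j\in\Z .
\]
Iteration gives $u_{-m}\le e^{2B|\Omega|}(u_m+6\varepsilon)$ for every $m\ge1$. Letting $m\to\infty$, we find that $\varepsilon\ge\frac16e^{-2B|\Omega|}$.

Finally we absorb the factor $\frac16$. If $|\Omega|\ge2^{-d-1}$, then $\frac16\ge\exp(-2^{d+2}|\Omega|)$. If $|\Omega|<2^{-d-1}$, then $\int W(\rho)=1$ and $|W(\rho)|\le2^d$ give directly $\varepsilon\ge1-2^d|\Omega|\ge\exp(-2^{d+1}|\Omega|)$. The theorem thus holds with $C=2B+2^{d+2}$.
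\end{proof}

Positivity also restricts the shape of the region on which a symbol can live. This bears on the integrals
\[
 \int_K W(f)(z)\dd z=\langle\Op(\mathbf 1_K)f,f\rangle
\]
over convex sets $K$. For $d=1$ the operator $\Op(\mathbf 1_K)$ is always bounded, by a recent theorem of Trapasso~\cite{T}. It is an orthogonal projection when $K$ is a strip (we count half-planes as strips of infinite width), whereas it has negative spectrum for disks and wedges; see \cite{We,L}.

Lerner~\cite[Section 8]{L} conjectured that strips are the only proper closed convex subsets of the plane, of positive measure, for which the spectrum of $\Op(\mathbf 1_K)$ lies in $[0,1]$. We prove this, together with its analogue in every dimension, using only the lower bound on the spectrum. Recall that a Lagrangian subspace of $\R^{2d}$ is a $d$-dimensional subspace on which the symplectic form vanishes; for $d=1$ it is any line through the origin.

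\begin{theorem}\label{thm:two}
Let $a\in\Sc'(\R^{2d})$, $a\neq0$, satisfy $\Op(a)\ge0$. Then the closed convex hull of $\supp a$ is invariant under the translations of some Lagrangian subspace.

In particular, if $K\subset\R^{2d}$ is a closed convex set of positive measure, then $\Op(\mathbf 1_K)\ge0$ if and only if $K+\Lambda=K$ for some Lagrangian subspace $\Lambda$. In that case $\Op(\mathbf 1_K)$ is an orthogonal projection.
\end{theorem}

\begin{proof}
We first claim that $\supp a$ cannot be contained in the wedge $\Gamma=\{x_1\ge0,\ \omega_1\ge0\}$. Suppose that it is. As in Hudson's argument~\cite{H}, we test against the Gaussians
\[
 e_\zeta(t)=2^{d/4}e^{-\pi|t|^2+2\pi t\cdot\zeta-\pi\zeta\cdot\zeta/2},\qquad\zeta\in\C^d,
\]
which form an entire family in $\Sc(\R^d)$. Identify $\zeta=x+i\omega$ with $(x,\omega)$ and set $\Phi(z)=2^de^{-2\pi|z|^2}$. Then $W(e_\zeta)=e^{\pi|\zeta|^2}\Phi(\cdot-\zeta)$, so that
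\begin{equation}\label{eq:diag}
 \langle\Op(a)e_\zeta,e_\zeta\rangle=e^{\pi|\zeta|^2}(a*\Phi)(\zeta).
\end{equation}

Take a smooth function $\chi$, bounded along with all its derivatives, which equals $1$ near $\Gamma$ and vanishes at distance greater than $1$ from $\Gamma$. If $\zeta\in-\Gamma$, then $|z-\zeta|\ge|\zeta_1|-1$ for all $z\in\supp\chi$. Since $a=\chi a$ is tempered, there are constants $M,N$ such that
\[
 |(a*\Phi)(\zeta)|=\bigl|a\bigl(\chi\,\Phi(\cdot-\zeta)\bigr)\bigr|
 \le M(1+|\zeta|)^Ne^{-3\pi|\zeta_1|^2/2},\qquad\zeta\in-\Gamma .
\]
Fix $g\in\Sc(\R^d)$ and consider the entire function $F(\zeta)=\langle\Op(a)e_\zeta,g\rangle$. By \eqref{eq:diag} and the Cauchy--Schwarz inequality for the nonnegative form $\langle\Op(a)\,\cdot\,,\cdot\,\rangle$,
\[
 |F(\zeta)|^2\le M\langle\Op(a)g,g\rangle\,(1+|\zeta|)^Ne^{\pi|\zeta|^2-3\pi|\zeta_1|^2/2},\qquad\zeta\in-\Gamma .
\]
For fixed $\zeta_2,\dots,\zeta_d$, the function $H(s)=F(-\sqrt s,\zeta_2,\dots,\zeta_d)$ is holomorphic in the upper half-plane and continuous on its closure, where it satisfies $|H(s)|\le M'e^{-\pi|s|/8}$ for some $M'$. Thus $H$ is bounded and
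\[
 \int_\R\frac{\log|H(s)|}{1+s^2}\dd s=-\infty,
\]
which forces $H=0$ (see \cite[Chapter III]{K}). Hence $F=0$ for every $g$. By \eqref{eq:diag} we get $a*\Phi=0$, and so $a=0$, because $\hat\Phi$ has no zeros. This contradiction proves the claim.

Next, let $\mathcal L$ be the set of real linear forms on $\R^{2d}$ that are bounded below on $\supp a$. Suppose that two of them have a nonzero Poisson bracket. After interchanging them if necessary, and multiplying one by a positive number, they become the coordinates $x_1,\omega_1$ of a system of linear symplectic coordinates. Some affine symplectic map then carries $\supp a$ into $\Gamma$. Such maps preserve the condition $\Op(a)\ge0$, by the covariance of the Wigner distribution under time-frequency shifts and metaplectic operators, and this contradicts the claim.

It follows that $\mathcal L$ spans an isotropic space of linear forms. Their common kernel is therefore coisotropic, and contains a Lagrangian subspace $\Lambda$. The closed convex hull of $\supp a$ is an intersection of sets $\{\ell\ge c\}$ with $\ell\in\mathcal L$, so it is invariant under $\Lambda$.

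Taking $a=\mathbf 1_K$, whose support is $K$, gives the necessity of the condition $K+\Lambda=K$. For its sufficiency, we may assume by symplectic covariance that $\Lambda=\{0\}\times\R^d$. Then $K=K_0\times\R^d$, and $\Op(\mathbf 1_K)$ is the operator of multiplication by $\mathbf 1_{K_0}$.
\end{proof}

\textit{Remark.} For $d=1$, Theorem~\ref{thm:one} is sharp up to the value of $C$: the Wigner distribution $\Phi$ of the standard Gaussian has mass exactly $e^{-2|\Omega|}$ outside a centered disk $\Omega$. For $d\ge2$, Gaussians and balls only show that the exponent cannot be of lower order than $|\Omega|^{1/d}$ as $|\Omega|\to\infty$. We do not know the optimal order in that case.

Convexity cannot be dropped from Lerner's conjecture. If $X,Y\subset\R$ are periodic measurable sets, with periods $1$ and $1/2$ respectively, a Fourier series expansion shows that $\Op(\mathbf 1_{X\times Y})$ is the product of the commuting projections $\Op(\mathbf 1_{X\times\R})$ and $\Op(\mathbf 1_{\R\times Y})$.

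\end{document}
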